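\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\Lo}{\phi(-\Delta\vert_D)}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\oD}{\overline D}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Classification for subordinate spectral Laplacian]{Classification of nonnegative solutions for subordinate spectral Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify all nonnegative solutions of $\Lo u=-f(u)$ in a bounded NTA domain under a Keller--Osserman condition. Every solution is an increasing limit of moderate solutions, and the solutions are in bijection with their fine boundary traces. For the spectral fractional Laplacian $(-\Delta\vert_D)^s$ and $f(t)=t^p$ the condition reads $p>1+s$, whatever the shape of the boundary. We also characterize good boundary measures and removable boundary sets, and prove that the large solution is unique and dominates every solution.
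\end{abstract}
\maketitle

\section{Introduction}

Let $D\subset\R^d$, $d\ge2$, be a bounded non-tangentially accessible (NTA) domain in the sense of \cite{JK}, for instance a Lipschitz domain or the von Koch snowflake. This article describes the set of all nonnegative solutions of
\begin{equation}\label{eq}
\Lo u=-f(u)\quad\text{in }D,
\end{equation}
with no condition imposed on $\partial D$. The operator $-\Lo$ generates the Brownian motion killed outside $D$ and then subordinated by a subordinator with Laplace exponent $\phi$. The choice $\phi(t)=t^s$, $0<s<1$, gives the spectral fractional Laplacian.

We take $\phi$ to be a complete Bernstein function with $\phi(0+)=0$ such that, for some $0<s_1\le s_2<1$,
\begin{equation}\tag{WSC}\label{WSC}
\theta^{s_1}\phi(t)\lesssim\phi(\theta t)\lesssim\theta^{s_2}\phi(t),\qquad\theta,t\ge1.
\end{equation}
The function $f\in C^1([0,\infty))$ is positive on $(0,\infty)$ and, for some $0<\gamma_1\le\gamma_2$,
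\begin{equation}\tag{F}\label{F}
(1+\gamma_1)f(t)\le tf'(t)\le(1+\gamma_2)f(t),\qquad t\ge0.
\end{equation}
It need not be convex. With $q(t)=f(t)/t$ and $\psi(r)=q^{-1}(\phi(r^{-2}))$, our Keller--Osserman condition is
\begin{equation}\tag{KO}\label{KO}
\int_0^r\psi(t)\,t\,dt\lesssim r^2\psi(r),\qquad0<r\le1.
\end{equation}
For $\phi(t)=t^s$ and $f(t)=t^p$ it means $p>1+s$.

For $\Delta u=u^p$ in a smooth domain, the classification of positive solutions was a long programme. Call a solution \emph{moderate} if it has a harmonic majorant, and \emph{$\sigma$-moderate} if it is an increasing limit of moderate solutions. Dynkin and Kuznetsov \cite{DK} classified $\sigma$-moderate solutions by their fine trace, which left the question whether other solutions exist. That they do not was proved by Mselati \cite{Ms} for $p=2$, by Dynkin \cite{Dy} for $p\le2$, and by Marcus \cite{Ma} in general.

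Much less is known for non-local operators. For the restricted fractional Laplacian and its generalizations, large solutions are constructed in \cite{Ab,CFQ,CVW}, and boundary singularities are studied in \cite{NV}. For spectral operators, moderate solutions are treated in \cite{AD,Bio,BW2}, and a large solution for powers is constructed in \cite{AD}. The closest work is that of Bio\v ci\'c and Wagner \cite{BW}. They assume \eqref{WSC}, \eqref{F}, a condition equivalent to \eqref{KO} and three further conditions, and construct the minimal large solution in $C^{1,1}$ domains with $d\ge3$. They leave open whether it is unique and whether a largest solution exists. To our knowledge, neither an a priori bound nor a classification of the solutions of \eqref{eq} was available, even for powers in a ball.

Our main results are in Section \ref{s:class} and hold under \eqref{WSC}, \eqref{F} and \eqref{KO} alone. Theorem \ref{t:KO} gives the universal bound $u\le C\psi(\delta)$, where $\delta$ is the distance to $\partial D$. The central result, Theorem \ref{t:sigma}, states that \emph{every nonnegative solution of \eqref{eq} is $\sigma$-moderate}. Theorem \ref{t:polar} identifies the admissible boundary measures and the removable boundary sets. For powers in $C^{1,1}$ domains, both are governed by the Bessel capacity of order $2/p-2(1-s)$. Theorem \ref{t:trace} completes the classification: \emph{a solution is determined by its fine trace, which consists of a singular set and a $\sigma$-finite measure, and the traces that occur are characterized}.

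The questions of \cite{BW} concern the case where the singular set is all of $\partial D$. Theorem \ref{t:large} answers both. Either zero is the only solution, or there is exactly one large solution and it dominates all solutions. For powers, a large solution exists precisely when $1+s<p<1/(1-s)$, and it is then comparable to $\delta^{-2s/(p-1)}$. These exponents are the same in all NTA domains, including those with fractal boundary.

Like Marcus \cite{Ma}, we regard $u$ as a solution of a linear equation with the Hardy-type potential $q(u)$, and use an inequality in the spirit of Ancona \cite{An}. The main new step is Proposition \ref{p:key}. We truncate $u$, and multiply the source created by the truncation by the probability of surviving the potential. The weighted source has bounded nonlinear energy. It therefore produces a moderate solution below $u$ that is comparable to $u$ at a prescribed point. Other borrowed ideas are credited where they are used.

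Section \ref{s:prel} collects the kernel estimates and the theory of moderate solutions. Section \ref{s:lin} is devoted to linear equations with Hardy-type potentials. The classification is proved in Section \ref{s:class}, and large solutions are treated in Section \ref{s:large}.

\subsection*{Notation}
We put $R=2\operatorname{diam}D$, $D_t=\{x\in D:\delta(x)<t\}$ and $B(x,r)=\{y\in\oD:|x-y|<r\}$. Radii never exceed a fixed multiple of $R$, and sums over radii are dyadic. Measures are nonnegative and finite unless stated otherwise, and $|\sigma|$ is the mass of $\sigma$. Constants in $\lesssim$ and $\asymp$ depend only on $D$, $\phi$, $f$, and on the constant $\Lambda$ of Section \ref{s:lin}. Equations and inequalities involving operators are meant in the sense of distributions in $D$. Inequalities between functions hold almost everywhere, hence everywhere for continuous functions.

\section{Preliminaries}\label{s:prel}

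\subsection{Assumptions}
Conditions \eqref{WSC} and \eqref{F} are always in force, while \eqref{KO} is not used before Section \ref{s:class}. Put $\Psi(r)=1/\phi(r^{-2})$. For $t\le r$ and $\theta\ge1$,
\begin{equation}\label{scal}
(r/t)^{2s_1}\lesssim\frac{\Psi(r)}{\Psi(t)}\lesssim(r/t)^{2s_2},\qquad \theta^{\gamma_1}q(\cdot)\le q(\theta\,\cdot)\le\theta^{\gamma_2}q(\cdot).
\end{equation}
Thus $\psi$ is decreasing and $\psi(r/2)\lesssim\psi(r)$. Under \eqref{KO}, the function $N(r)=\int_0^r\psi(t)t\,dt$ satisfies $N(r)\asymp r^2\psi(r)=rN'(r)$. Hence there is $\eps_0>0$ with
\begin{equation}\label{KO2}
t^2\psi(t)\lesssim(t/r)^{\eps_0}r^2\psi(r),\qquad t\le r.
\end{equation}
The identity $\int_{\psi(r)}^\infty\psi^{-1}(t)^2dt=2N(r)-r^2\psi(r)$ shows that \eqref{KO} is equivalent to the Keller--Osserman condition of \cite{BW}.

\subsection{Green functions}
There is $c_*\in(0,1)$ such that for all $x\in\oD$ and $r$ we can choose $x_r\in B(x,r)$ with $\delta(x_r)\ge c_*r$. We take $x_r=x$ if $\delta(x)\ge r$, and put $U(x,r)=B(x_r,c_*r/2)$.

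Let $\vt>0$ be the $L^2$-normalized first eigenfunction of $-\Delta\vert_D$, let $\lambda_1$ be its eigenvalue, and let $p_D$ be the Dirichlet heat kernel. Put $\lambda=\phi(\lambda_1)$, $m(dx)=\vt^2dx$ and $m(x,r)=m(B(x,r))$.

We use two groups of known results. First, by \cite[Theorems 1.1, 1.2 and Section 7]{LSC}, the measure $m$ is doubling and $m(x,r)\asymp r^d\vt(x_r)^2$. Moreover, $p^\vt(t,x,y)=e^{\lambda_1t}p_D(t,x,y)/(\vt(x)\vt(y))$ extends continuously to $x,y\in\oD$, and
\begin{equation}\label{HK}
\frac{e^{-c|x-y|^2/t}}{c\,m(x,\sqrt t)}\le p^\vt(t,x,y)\le\frac{c\,e^{-|x-y|^2/(ct)}}{m(x,\sqrt t)},\qquad t>0.
\end{equation}
In particular, near $\partial D$ the function $\vt$ is comparable to the classical Green function with a fixed pole. Let $\omega$ be the harmonic measure with that pole. Second, by \cite[Section 4]{JK}, we have $\vt\asymp\vt(x_r)$ on $U(x,r)$ and $\vt\lesssim\vt(x_r)$ on $B(x,2r)$. For some $\gamma_0>0$ we also have
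\begin{equation}\label{JK}
\vt(x)\lesssim(\delta(x)/r)^{\gamma_0}\vt(x_r)\quad(r\ge\delta(x)),\qquad\omega(B(z,r))\asymp r^{d-2}\vt(z_r)\quad(z\in\partial D).
\end{equation}

Let $t\le r$ and cover $B(x,r)\cap D_t$ by balls $B(z,2t)$, $z\in\partial D$, of bounded overlap. The integral of $\vt$ over each ball is $\lesssim t^2\omega(B(z,t))$. Summing,
\begin{equation}\label{shell}
\int_{B(x,r)\cap D_t}\vt\,dy\lesssim t^2r^{d-2}\vt(x_r),\qquad m(B(x,r)\cap D_t)\lesssim(t/r)^2m(x,r).
\end{equation}
The exponent $2$ in \eqref{shell} is the reason why our critical exponents do not depend on $D$.

The L\'evy density $\mu$ and the potential density $\mathfrak u$ of the subordinator are decreasing. For bounded $t$ they satisfy $\mu(t)\asymp\phi(1/t)/t$ and $\mathfrak u(t)\asymp1/(t\phi(1/t))$, see \cite[Section 2]{KSV}. For $x,y\in\oD$ define
\[
j(x,y)=\int_0^\infty e^{-\lambda_1t}p^\vt(t,x,y)\mu(t)\,dt,\qquad g(x,y)=\int_0^\infty e^{-\lambda_1t}p^\vt(t,x,y)\mathfrak u(t)\,dt.
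\]
The jumping kernel $J_D$ and the Green function of $\Lo$ are $\vt(x)\vt(y)j(x,y)$ and $\vt(x)\vt(y)g(x,y)$. We have $m(x,r)\gtrsim(r/t)^dm(x,t)$ for $t\le r$, and $d\ge2>2s_2$. So by \eqref{HK} both integrals are dominated by times $t\asymp r^2$, where $r=|x-y|$:
\begin{equation}\label{kern}
j(x,y)\asymp\frac1{\Psi(r)m(x,r)},\qquad g(x,y)\asymp g_r(x):=\frac{\Psi(r)}{m(x,r)}.
\end{equation}
Note that $g_r(x)\lesssim(t/r)^{2-2s_2}g_t(x)$ for $t\le r$. Dyadic summation with \eqref{shell} gives
\begin{equation}\label{sums}
g\1_{B(x,r)}\lesssim\Psi(r),\qquad g\1_{D_t}\lesssim\Psi(t),\qquad\int_{B(x,r)}\frac{dm}{\Psi(\delta)}\lesssim\frac1{g_r(x)}.
\end{equation}
Here $g\sigma=\int g(\cdot,y)\sigma(dy)$, and a function $b$ is identified with the measure $b\,dm$. We have $g1=1/\lambda$. The kernel $g$ is continuous off the diagonal. By \eqref{sums}, the map $y\mapsto g(\cdot,y)$ is continuous from $\oD$ to $L^1(m)$. Hence $g$ turns weak convergence of measures into convergence in $L^1(m)$.

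A \emph{potential} is a function $P=g\sigma$ with $\sigma(\partial D)=0$. Nonnegative constants are potentials. If $\tau$ is a measure on $\partial D$ and $P$ is a potential, then as $t\to0$
\begin{equation}\label{layer}
\int_{D_t\setminus D_{c_*t/4}}g\tau\,dm\gtrsim|\tau|\Psi(t),\qquad\int_{D_t}P\,dm=o(\Psi(t)).
\end{equation}
For the first claim, integrate $g(\cdot,z)$ over $U(z,t/2)$. The second follows from \eqref{sums} by dominated convergence, since $g\1_{D_t}(y)=O(t^2)$ for each fixed $y\in D$.

The Martin kernel of $\Lo$ is $K(x,z)=\vt(x)g(x,z)$, $z\in\partial D$. In a $C^{1,1}$ domain $\vt\asymp\delta$, and $K$ is comparable to the Poisson kernel of \cite{Bio,BW}.

\subsection{The operator $\cL$}
Put $\cL b=\vt^{-1}\Lo(\vt b)$. For $\xi\in C_c^\infty(D)$ the function $\cL\xi$ is bounded and $g\cL\xi=\xi$. So for $b\in L^1(m)$ we can define $\langle\cL b,\xi\rangle=\int b\,\cL\xi\,dm$, and we have $\cL g\sigma=\sigma\vert_D$. Where $b$ is $C^2$,
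\begin{equation}\label{PV}
\cL b(x)=\lambda b(x)+\mathrm{P.V.}\int_D(b(x)-b(y))j(x,y)\,m(dy).
\end{equation}
If $b=g\tau+P_1-P_2$ with potentials $P_1,P_2$ and a signed measure $\tau$ on $\partial D$, we call $\tau$ the \emph{trace} of $b$.

\begin{lem}\label{l:riesz}
Let $0\le b\in L^1(m)$.
\begin{enumerate}
\item If $\cL b\ge0$, then $b=g\sigma$ for a measure $\sigma$ on $\oD$. Traces are unique, and the trace of a nonnegative function is nonnegative.
\item Suppose $\cL b\le0$ and $b\le g\tau+P$, where $\tau$ is a measure on $\partial D$ and $P$ is a potential. Then $b=g\tau'-g(-\cL b)$ with $0\le\tau'\le\tau$. In particular, $b=0$ if $\tau=0$.
\end{enumerate}
\end{lem}
\begin{proof}
We use the conjugation argument of \cite{SV}. Define $g^*$ and $g^0$ like $g$, with $\phi(t)$ replaced by $t/\phi(t)$ and by $t$, respectively. Comparing Laplace transforms gives $g^*g=g^0$. The spectral theorem and Fubini's theorem give $-\vt^{-1}\Delta(\vt g^*b)=\cL b$. The function $t/\phi(t)$ also satisfies \eqref{WSC}, and the associated operator is a left inverse of $g^*$ on $L^1(m)$.

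The functions $\vt g^0(\cdot,z)$, $z\in\partial D$, are multiples of the classical Martin kernels. The classical Martin boundary is $\partial D$, and all its points are minimal \cite[Section 5]{JK}. So (1) is the classical Riesz--Martin theorem applied to $\vt g^*b$. For (2), apply (1) to $g\tau+P-b$.
\end{proof}

\begin{lem}\label{l:kato}
Let $O\subset D$ be open and $b\in L^1(m)$.
\begin{enumerate}
\item If $\cL b\le H$ in $O$ with $H\in L^1_{loc}(O)$, then $\cL b_+\le H\1_{\{b>0\}}$ in $O$.
\item Let $w_1,w\in C(D)\cap L^1(m)$ with $w>0$ and $\cL w_1,\cL w\in C(D)$. If $\rho=w_1/w$ is nonnegative and bounded, and $k\ge2$, then
$\cL(\rho^kw)\le k\rho^{k-1}\cL w_1-(k-1)\rho^k\cL w$.
\item If $b$ and $\cL b$ are locally bounded in $O$, then $b$ has a version continuous in $O$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a ball $U$ with $\overline U\subset O$, and $\eta\in C_c^\infty(D)$ with $0\le\eta\le1$ and $\eta=1$ near $\overline U$. Put $u=\vt b$. The difference $\widetilde J$ between the jumping kernels of $\phi(-\Delta)$ and $\Lo$ is locally bounded in $D\times D$. Near $\overline U$,
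\[
\Lo u=\phi(-\Delta)(\eta u)+\int\widetilde J(\cdot,y)\eta u\,dy-\int J_D(\cdot,y)(1-\eta)u\,dy,
\]
and the last two terms are bounded by $C\|b\|_{L^1(m)}$. This gives (3), because the kernel of $(1+\phi(-\Delta))^{-1}$ is integrable and smooth off the origin.

Define $b_n$ by mollifying $\eta u$ and leaving $(1-\eta)u$ unchanged. Then $b_n$ is smooth in $U$ and $b_n\to b$ in $L^1(m)$. Since $\phi(-\Delta)$ commutes with mollification, $\cL b_n\le H_n$ in $U$ with $H_n\to H$ in $L^1(U)$. Equality holds if $\cL b=H$. Let $\Theta$ be smooth and convex, with $\Theta=0$ on $(-\infty,0]$ and $0\le\Theta'\le1$. Then \eqref{PV} gives $\cL\Theta(b_n)\le\Theta'(b_n)H_n$. Letting $n\to\infty$ and then $\Theta'\uparrow\1_{(0,\infty)}$ proves (1).

For (2), argue in the same way with the convex, $1$-homogeneous function $(w_1,w)\mapsto w_1^kw^{1-k}$. It is Lipschitz on the cone $\{0\le w_1\le Cw\}$, and the approximation preserves this cone.
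\end{proof}

\begin{lem}\label{l:mp}
Let $b\in L^1(m)$ be bounded above by a potential, and let $O\subset D$ be open. Suppose $b\le0$ outside a relatively closed subset of $D$ contained in $O$. If $\cL b\le H$ in $O$, where $H\in L^1_{loc}(O)$ and $H\le0$ on $\{b>0\}$, then $b\le0$.
\end{lem}
\begin{proof}
We have $\cL b_+\le0$ in $O$ by Lemma \ref{l:kato}, and outside the support of $b_+$ by \eqref{PV}. Apply Lemma \ref{l:riesz}(2).
\end{proof}

For bounded $W\ge0$, let $g^W$ be the Green kernel of $\cL+W$. It is given by the Feynman--Kac formula for the Feller process on $\oD$ with Green kernel $g$. It is symmetric, continuous off the diagonal and decreasing in $W$, and $g=g^W+gWg^W$. Jensen's inequality in the Feynman--Kac formula gives, whenever $0<\int g\sigma\,d\tau<\infty$,
\begin{equation}\label{jensen}
\int g^W\sigma\,d\tau\ge\Big(\int g\sigma\,d\tau\Big)\exp\Big(-\frac{\int W\,g\sigma\,g\tau\,dm}{\int g\sigma\,d\tau}\Big).
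\end{equation}

\subsection{Solutions and boundary conditions}
A \emph{solution} is a nonnegative distributional solution $u\in C(D)\cap L^1(D,\vt\,dx)$ of \eqref{eq}. We always write $v=u/\vt$, and call $v$ a solution too. The equation becomes
\[
\cL v+F(v)=0,\qquad F(v):=q(\vt v)v.
\]
By Lemma \ref{l:kato}(3), local boundedness may replace continuity. So in $C^{1,1}$ domains these are the nonnegative locally bounded distributional solutions of \cite{BW}. It also follows that a locally uniformly bounded $L^1(m)$-limit of solutions is a solution.

A solution is moderate if $v\le g\tau$ for a measure $\tau$ on $\partial D$. By Lemma \ref{l:riesz}, it then satisfies $v+gF(v)=g\sigma$, where $\sigma$ is its trace. Such measures $\sigma$ are called \emph{good}, and we write $v=v_\sigma$ and $u=u_\sigma$. The \emph{energy} of a measure $\nu$ on $\partial D$ is
\[
E(\nu)=\int F(g\nu)\,dm=\int_Df(K\nu)\,\vt\,dx.
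\]
For a solution $v$, let $\cM(v)$ be the set of good measures $\sigma$ with $v_\sigma\le v$. The next lemma shows that $v_\sigma$ is unique and increasing in $\sigma$, and that $\sigma\in\cM(v)$ is a boundary condition.

\begin{lem}\label{l:good}
\begin{enumerate}
\item Let $\sigma$ be good, and let $0\le w\in C(D)\cap L^1(m)$ satisfy $\cL w+F(w)\ge0$. The following are equivalent: $v_\sigma\le w$; $g\sigma-P\le w$ for some potential $P$; and
\begin{equation}\label{bc}
\lim_{t\to0}\phi(t^{-2})\int_{D_t}(g\sigma-w)_+\,dm=0.
\end{equation}
\item Measures of finite energy are good. The class of good measures is stable under sums, positive multiples, passage to smaller measures, and increasing limits of bounded mass.
\item If $\sigma_1,\sigma_2\in\cM(v)$, then $\sigma_1\vee\sigma_2\in\cM(v)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The first condition implies the second, and the second implies the third by \eqref{layer}. Assume \eqref{bc}. By Lemmas \ref{l:kato} and \ref{l:riesz}, $(v_\sigma-w)_+=g\tau-P'$ with $\tau\ge0$ and a potential $P'$. Then \eqref{layer} forces $\tau=0$.

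(2) We follow the truncation method of \cite{BMP}. The function $F_k(b)=b_+\min\{q(\vt b_+),k\}$ is nondecreasing in $b$, with Lipschitz constant at most $\alpha=(1+\gamma_2)k$. For every measure $\nu$ on $\oD$, the equation
\begin{equation}\label{trunc}
b_k+gF_k(b_k)=g\nu
\end{equation}
has a solution. Indeed, $b\mapsto g^\alpha(\alpha b-F_k(g\nu+b))$ is a contraction of $L^1(m)$, and its fixed point is $b_k-g\nu$. By Lemma \ref{l:mp}, $0\le b_{k+1}\le b_k\le g\nu$.

We claim that a measure $\nu$ on $\partial D$ is good if some $b=g\nu-P\ge0$, with $P$ a potential, has $F(b)\in L^1(m)$. On the set where $b-gF(b)-b_k>0$ we have $F_k(b_k)\le F(b)$. So Lemma \ref{l:mp} gives $b_k\ge b-gF(b)$. Therefore $\lim b_k$ is a moderate solution with trace $\nu$.

The claim applies to $b=g\nu$ if $E(\nu)<\infty$. By \eqref{scal} it applies to $b=c_1v_{\sigma_1}+c_2v_{\sigma_2}$. For $\nu\le\sigma$ it applies to $b=(v_\sigma-g(\sigma-\nu))_+$, which has trace $\nu$ by Lemmas \ref{l:kato} and \ref{l:riesz}. Increasing limits are handled by monotone convergence.

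(3) The function $b=\max\{v_{\sigma_1},v_{\sigma_2}\}\le v$ satisfies $\cL b\le0$, and its trace dominates $\sigma_1$ and $\sigma_2$. Apply (1) and (2).
\end{proof}

\section{Linear equations with Hardy-type potentials}\label{s:lin}

Fix $\Lambda>0$, and call $W$ \emph{admissible} if $0\le W\le\Lambda/\Psi(\delta)$. For $0\le w\in L^1(m)$ we use the non-local averages
\[
Aw(x,r)=\int k_r(x,y)w(y)\,m(dy),\qquad k_r(x,y)=\frac{\Psi(r)}{\Psi(r+|x-y|)\,m(x,r+|x-y|)}.
\]
We have $k_r(x,y)\asymp k_r(y,x)$ and $A1\asymp1$. Also $Aw(x,r)\asymp Aw(x',r')$ if $|x-x'|\lesssim r\asymp r'$.

For $\rho\le\delta(x)/4$ there is $\xi\in C_c^\infty(B(x,\rho))$ with
\begin{equation}\label{cut}
0\le\xi\le1,\qquad\xi=1\text{ on }B(x,\rho/2),\qquad|\cL\xi|\lesssim k_\rho(x,\cdot)/\Psi(\rho).
\end{equation}
Outside $B(x,2\rho)$ the last bound follows from \eqref{kern}. Inside it follows from
\[
|\Lo(\vt\xi)|\le\int_0^\infty\min\{2\|\vt\xi\|_\infty,t\|\Delta(\vt\xi)\|_\infty\}\,\mu(t)\,dt\lesssim\vt(x)/\Psi(\rho).
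\]

\begin{lem}\label{l:low}
Let $W$ be admissible, $0\le w\in L^1(m)$ and $(\cL+W)w\ge0$ in $D$. Then $w\gtrsim Aw(z,r)$ on $U(z,r)$, for all $z\in\oD$ and all $r$.
\end{lem}
\begin{proof}
Let $\rho=c_*r/40$ and $\delta(x)\ge14\rho$. Take $\xi$ from \eqref{cut} and put
\[
\eps=c\Psi(\rho)\int_{B(x,2\rho)^c}j(x,y)w(y)\,m(dy),\qquad b=\eps\xi-w\1_{B(x,2\rho)}.
\]
In $B(x,\rho)$ we have $\cL b\le(C-c'/c)\eps/\Psi(\rho)+Ww$. On $\{b>0\}$ we have $Ww\lesssim\eps/\Psi(\rho)$. For small $c$, Lemma \ref{l:mp} gives $w\ge\eps$ on $B(x,\rho/2)$.

Now let $x\in U(z,r)$ and $|x'-x|=6\rho$. The bound at $x'$ shows that on $B(x',\rho/2)$ the function $w$ dominates a multiple of its mean over $B(x,2\rho)$. Inserting this in the bound at $x$ gives $w\gtrsim Aw(x,\rho)$ on $B(x,\rho/2)$.
\end{proof}

\begin{lem}\label{l:up}
Let $0\le w\in L^1(m)$ be bounded in $B(z,2r)$, where $z\in\oD$.
\begin{enumerate}
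\item If $\cL w\le0$ in $B(z,2r)\cap D$, then $w\lesssim Aw(z,r)$ in $B(z,3r/2)$.
\item There is a constant $C_0$ with the following property. If $\cL w\le-M\1_{\{w>0\}}$ in $B(z,2r)\cap D$ and $M\Psi(r)\ge C_0Aw(z,r)$, then $w=0$ in $B(z,r)$.
\end{enumerate}
\end{lem}
\begin{proof}
We start with a one-step estimate. Let $\alpha\Psi(\rho)\ge C_1$, with $C_1$ large. The $\alpha$-potential measure of the subordinator has Laplace transform $1/(\alpha+\phi)$. By \eqref{HK}, $p^\vt(t,y,\cdot)$ gives mass $\lesssim1-e^{-t/\rho^2}$ to $B(y,\rho/4)^c$. Hence
\[
g^\alpha\1_{B(y,\rho/4)^c}(y)\lesssim\frac1\alpha-\frac1{\alpha+\phi(\rho^{-2})}\le\frac1{\alpha^2\Psi(\rho)}.
\]
Since $(\alpha+\lambda)g^\alpha1=1$, the function $\chi=2(\alpha+\lambda)g^\alpha\1_{B(x,\rho/2)^c}$ is at least $1$ outside $B(x,3\rho/4)$. On $B(x,\rho/4)$ it is $\lesssim1/(\alpha\Psi(\rho))$.

Suppose that $w\le S$ in $B(x,2\rho)$, and that $\cL w\le H$ in $O=B(x,\rho)\cap D$ with $H$ bounded. Put
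\[
T=\sup_{x'\in O}\int_{B(x,2\rho)^c}j(x',y)w(y)\,m(dy),\qquad H'=(H+T+\alpha w)_+\1_{O\cap\{w>0\}}.
\]
Lemma \ref{l:mp}, applied to $w\1_{B(x,2\rho)}-S\chi-g^\alpha H'$, gives
\begin{equation}\label{step}
w\le g^\alpha H'+\frac{CS}{\alpha\Psi(\rho)}\quad\text{in }B(x,\rho/4).
\end{equation}

(1) Take $H=0$ and $\alpha=M_1/\Psi(\rho)$, and note that $T\lesssim Aw(x,\rho)/\Psi(\rho)$. Split $g(w\1_O)$ at distance $\theta\rho$ from the pole. Then \eqref{step} gives, in $B(x,\rho/4)$,
\[
w\le C(M_1\theta^{2s_1}+M_1^{-1})S+C(\theta,M_1)Aw(x,\rho).
\]
Choose $M_1$ and then $\theta$ so that the coefficient of $S$ is at most $1/2$. By doubling, there is $N$ such that $S(t)=\sup_{B(z,t)}w$ satisfies
\[
S(t)\le\tfrac12S(t')+C\Big(\frac r{t'-t}\Big)^NAw(z,r),\qquad r\le t<t'\le2r.
\]
Iterating along radii that converge to $2r$ at a slow geometric rate proves (1).

(2) Put $r_k=r+2^{-k-1}r$ and $S_k=\theta8^{-k}M\Psi(r)$, with $\theta$ small. We show by induction that $w\le S_k$ in $B(z,r_k)$. For $k=0$ this follows from (1) if $C_0\theta$ is large.

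Let $x\in B(z,r_{k+1})$ and $\rho=2^{-k-3}r$. Split the integral defining $T$ along the spheres of radii $r_i$, $i\le k$, and use $\Psi(r)\lesssim4^i\Psi(2^{-i}r)$. This gives
\[
T\lesssim\Psi(r)^{-1}\Big(Aw(z,r)+\sum_{i\le k}4^iS_i\Big)\lesssim(C_0^{-1}+\theta)M,
\]
so $T\le M/2$. With $H=-M\1_{\{w>0\}}$ and $\alpha=M/(2S_k)$ we get $H'=0$ and $\alpha\Psi(\rho)\gtrsim2^k/\theta$. Hence \eqref{step} gives $w\le C\theta S_k\le S_{k+1}$ in $B(x,\rho/4)$.
\end{proof}

For bounded $W\ge0$ put
\[
e^W_{z,r}=\Psi(r)^{-1}g^W\1_{B(z,2r)}.
\]
This function is continuous on $\oD$ and $\lesssim1$. The next result is a boundary Harnack principle in factorized form. Such results for jump processes in open sets go back to \cite{BKuK}, see also \cite{BKK,CC}. We need constants that do not depend on $\sup W$.

\begin{thm}\label{t:bhp}
Let $W$ be bounded and admissible, $0\le w\in L^1(m)$, and $(\cL+W)w\ge0$ in $D$. Then $w\gtrsim Aw(z,r)\,e^W_{z,r}$ in $D$. If moreover $w$ is bounded and $(\cL+W)w=0$ in $B(z,2r)\cap D$, then $w\lesssim Aw(z,r)\,e^W_{z,r}$ in $B(z,r)$.
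\end{thm}
\begin{proof}
Let $U=U(z,r)$. We have $g^W\1_U\lesssim\Psi(r)$, and $w\gtrsim Aw(z,r)$ on $U$ by Lemma \ref{l:low}. So Lemma \ref{l:mp} gives $w\gtrsim Aw(z,r)g^W\1_U/\Psi(r)$ in $D$. Lemma \ref{l:low}, applied to $g^W(y,\cdot)$, gives $g^W\1_U(y)\gtrsim g^W\1_{B(z,2r)}(y)$. This proves the lower bound.

For the upper bound, put $M=C_0Aw(z,r)/\Psi(r)$. By Lemma \ref{l:kato}, Lemma \ref{l:up}(2) applies to $(w-Mg^W\1_{B(z,2r)})_+$.
\end{proof}

\begin{lem}\label{l:jensen}
If $W$ is bounded and admissible, and $\nu\ne0$ is a measure on $B(z,r)$, then
\[
\int e^W_{z,r}\,d\nu\gtrsim|\nu|\exp\Big(-\frac C{|\nu|}\int_{B(z,2r)}W\,g\nu\,dm\Big).
\]
\end{lem}
\begin{proof}
Use \eqref{jensen} with $\tau=\1_{B(z,2r)}m/\Psi(r)$. We have $g\tau\lesssim1$ everywhere and $g\tau\asymp1$ on $B(z,r)$. At points $x$ with $2r\le t\le|x-z|<2t$, we have $g\tau\lesssim g_t(z)/g_r(z)$ and $g\nu\lesssim|\nu|g_t(z)$. By \eqref{sums},
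\[
\int_{B(z,2r)^c}W\,g\nu\,g\tau\,dm\lesssim|\nu|\sum_{t\ge r}\frac{g_t(z)}{g_r(z)}\lesssim|\nu|.\qedhere
\]
\end{proof}

For admissible $W$, the continuous functions $\pi_k=\lambda g^{W\wedge k}1$ decrease on $\oD$ to a function $\pi_W$. This is the probability of surviving the potential $W$. For the Laplacian, the criterion in (1) below is due to Ancona, see the appendix of \cite{VY}.

\begin{lem}\label{l:surv}
Let $W$ be admissible.
\begin{enumerate}
\item For $z\in\partial D$ we have $\pi_W(z)\ge e^{-gW(z)}$, and $\pi_W(z)=0$ if $gW(z)=\infty$.
\item Let $0\le b=g\tau-g\sigma$, where $\tau$ is a measure on $\partial D$ and $\sigma\ge Wb\,m$ is a measure on $D$. Then $\lambda\int b\,dm\le\int\pi_W\,d\tau$, with equality if $\sigma=Wb\,m$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $W_k=W\wedge k$. The identity $\pi_k=g(\lambda-W_k\pi_k)$ gives
\[
\lambda\int b\,dm=\int\pi_k\,d\tau-\int\pi_k\,(d\sigma-W_kb\,dm),
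\]
and (2) follows. The lower bound in (1) is \eqref{jensen}.

Suppose $a=\pi_W(z)>0$, and put $\sigma=W\pi_Wm$. By \eqref{sums}, $gW<\infty$ in $D$. So dominated convergence gives $\pi_W=1-g\sigma$ in $D$, and Fatou's lemma gives $g\sigma(z)\le1-a$.

Let $\Omega_t=\{t\le|x-z|<2t\}$, and let $\sigma_t$ be the restriction of $\sigma$ to $\{t/2\le|x-z|<4t\}$. For $x\in\Omega_t$ and $y$ outside this larger annulus, $g(x,y)\lesssim g(z,y)$. By dominated convergence, $g(\sigma-\sigma_t)(x)\to g\sigma(z)$ uniformly in $x\in\Omega_t$ as $t\to0$. Hence, for small $t$, we have $\pi_W\ge a/2$ on $\Omega_t\setminus Z_t$, where $Z_t=\{g\sigma_t>a/4\}$.

The killing function of $\Lo$ is $\kappa(x)=\int_0^\infty(1-\int_Dp_D(t,x,y)\,dy)\mu(t)\,dt$. The exterior corkscrew condition gives $\kappa\gtrsim1/\Psi(\delta)$. The Dirichlet form of $\Lo$ dominates its killing part. Applied to $\vt g\sigma_t$, this yields
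\[
\frac{a^2}{16}\int_{Z_t}W\,dm\lesssim\int\kappa\,(g\sigma_t)^2dm\le\int g\sigma_t\,d\sigma_t\le|\sigma_t|.
\]
Therefore $gW(z)\lesssim C(a,z)+a^{-1}g\sigma(z)+a^{-2}\sum_tg_t(z)|\sigma_t|$. This is finite, because the last sum is $\lesssim g\sigma(z)$.
\end{proof}

\section{Classification of solutions}\label{s:class}
Throughout this section we assume \eqref{KO}.

\subsection{The Keller--Osserman estimate}

\begin{thm}\label{t:KO}
There is $C=C(D,\phi,f)$ such that every solution satisfies $u\le C\psi(\delta)$ and $\int_Du\,\vt\,dx\le C$.
\end{thm}
\begin{proof}
Let $z\in\partial D$, $t\le r\le R$ and $\Sigma_t=B(z,r)\cap(D_t\setminus D_{t/2})$. Test the equation with the functions \eqref{cut} for $\rho=t/8$, and sum over a cover of $\Sigma_t$ of bounded overlap. This gives
\[
\Psi(t)\int_{\Sigma_t}F(v)\,dm\lesssim\int_{B(z,2r)}Av(x,t)\,m(dx)\lesssim m(z,r)Av(z,r).
\]
In the last step we used $\int k_t(x,y)\,m(dx)\lesssim1$ for $y\in B(z,4r)$, and $k_t(x,y)\lesssim k_r(z,y)$ for the other $y$.

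By \eqref{scal}, for every $\eps_t\in(0,1]$ we have
\[
u\le\eps_t\Psi(t)f(u)+\eps_t^{-1/\gamma_1}\psi(t).
\]
Take $\eps_t=\eps(t/r)^{\gamma_1\eps_0/2}$, multiply by $\vt$, integrate over $\Sigma_t$ and sum over $t$. By \eqref{shell} and \eqref{KO2},
\begin{equation}\label{absorb}
\frac{\vt(z_r)}{m(z,r)}\int_{B(z,r)}v\,dm\le C\eps\,\vt(z_r)Av(z,r)+C_\eps\psi(r).
\end{equation}

Fix $r_0>0$. Let $N$ be the supremum, over $z\in\partial D$ and $r_0\le r\le R$, of the left-hand side divided by $\psi(r)$. It is finite since $v\in L^1(m)$. For such $z$ and $r$,
\[
Av(z,r)\lesssim\sum_{t\ge r}\frac{\Psi(r)}{\Psi(t)}\,\frac{N\psi(t)}{\vt(z_t)}\lesssim\frac{N\psi(r)}{\vt(z_r)}.
\]
So \eqref{absorb} gives $N\le C\eps N+C_\eps$, and $N\lesssim1$ independently of $r_0$. The case $r=R$ is the integral bound.

Finally, let $z$ be a boundary point nearest to $x\in D$. Lemma \ref{l:up}(1) gives $v(x)\lesssim Av(z,\delta(x))\lesssim\psi(\delta(x))/\vt(x)$.
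\end{proof}

From now on $\Lambda$ is fixed so that $(1+\gamma_2)q(u)$ is admissible for every solution $u$. By Theorem \ref{t:KO}, every increasing sequence of solutions converges to a solution. If a family of good measures is stable under $\vee$, the supremum of the corresponding $v_\sigma$ is the limit along an increasing sequence $\sigma_n$ in the family. Indeed, it suffices to make $\int v_{\sigma_n}dm$ tend to its supremum.

\subsection{Every solution is $\sigma$-moderate}

\begin{thm}\label{t:sigma}
For every solution $u$ there is an increasing sequence of good measures $\sigma_n$ with $u_{\sigma_n}\uparrow u$.
\end{thm}

The proof needs three auxiliary results. The first is a version of Wolff's inequality, cf.\ \cite[Section 4.5]{AH}. For a measure $\nu$ put
\[
\beta(y,t)=\vt(y_t)\,g_t(y)\,\nu(B(y,t)).
\]

\begin{lem}\label{l:wolff}
If $\nu$ is a measure on $B(z,r)$, then
\[
\int_{B(z,2r)}F(g\nu)\,dm\lesssim\int\sum_{t\le6r}\Big(1+\frac{\delta(y)}t\Big)^{s_1}\Psi(t)\,q(\beta(y,t))\,\nu(dy).
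\]
\end{lem}
\begin{proof}
For $x\in B(z,2r)$ we have $\vt(x)g\nu(x)\lesssim\sum_{t\le3r}\beta(x,t)\vt(x)/\vt(x_t)$. The ratios $\vt(x)/\vt(x_t)$ are summable over $t\ge\delta(x)$ by \eqref{JK}, and equal $1$ for $t<\delta(x)$. With $\eps=s_1/(1+\gamma_2)$ it follows that $\vt(x)g\nu(x)\lesssim\sup_t(1+\delta(x)/t)^\eps\beta(x,t)$. Hence
\[
f(\vt g\nu)(x)\lesssim\sum_{t\le3r}\Big(1+\frac{\delta(x)}t\Big)^{s_1}q(\beta(x,t))\,\vt(x_t)g_t(x)\int\1_{\{|x-y|<t\}}\,\nu(dy).
\]
Integrate against $\vt(x)\,dx$ and use Fubini's theorem. For $|x-y|<t$ we have $\beta(x,t)\lesssim\beta(y,2t)$, and $\int_{B(y,t)}\vt(x_t)g_t(x)\vt(x)\,dx\lesssim\Psi(t)$.
\end{proof}

\begin{lem}\label{l:energy}
Let $\tilde v\ge0$ be bounded. Suppose that $W=q(\vt\tilde v)$ is admissible, and that $\tilde v=g^W\zeta$ for a measure $\zeta$ on $D$. Let $x_0\in D$ with $|x_0-z|>20r$, and let $w$ be the multiple of $g^W(x_0,\cdot)$ with $Aw(z,r)=1$. There is a constant $c_0>0$ such that $\nu=c_0w\1_{B(z,r)}\zeta$ satisfies $\nu\le\zeta$ and
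\[
\int_{B(z,2r)}F(g\nu)\,dm\lesssim|\nu|\lesssim A\tilde v(z,r)/g_r(z).
\]
\end{lem}
\begin{proof}
By Lemma \ref{l:up}(1), $w\lesssim1$ in $B(z,15r)$. This determines $c_0$. Fix $y\in B(z,r)$, and for $t\le6r$ put
\[
a_t=Aw(y,t),\qquad Q_t=\Psi(t)\inf_{U(y,t)}W.
\]
By Lemma \ref{l:low}, $a_t\lesssim\inf_{U(y,t)}w\lesssim1$. By Theorem \ref{t:bhp}, $w\lesssim a_te^W_{y,t}$ in $B(y,t)$. So, by the symmetry of $g^W$,
\[
\nu(B(y,t))\lesssim a_t\int e^W_{y,t}\,d\zeta=\frac{a_t}{\Psi(t)}\int_{B(y,2t)}\tilde v\,dm\lesssim\frac{a_t\,A\tilde v(y,t)}{g_t(y)}.
\]
The case $(y,t)=(z,r)$ is the bound on $|\nu|$. Lemma \ref{l:low} for $\tilde v$ now gives $\beta(y,t)\lesssim a_t\inf_{U(y,t)}\vt\tilde v$. With $\theta=\gamma_1\wedge1$ we obtain
\[
\Psi(t)\,q(\beta(y,t))\lesssim a_t^\theta Q_t.
\]
It remains to bound the sum in Lemma \ref{l:wolff} by a constant.

For $t<\delta(y)$, admissibility gives $Q_t\lesssim(t/\delta(y))^{2s_1}$. These terms therefore have a bounded sum.

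For $t\ge\delta(y)$ we have $Q_t\lesssim1$. Put $T_t=\sum_{\delta(y)\le t'\le t}a_{t'}Q_{t'}$. The balls $U(y,t')$ with $\delta(y)\le t'\le t/2$ lie in $B(y,t)$ and have bounded overlap. On $U(y,t')$ we have $w\gtrsim a_{t'}$ and $g(y,\cdot)\gtrsim g_{t'}(y)$. Using also $gWg^W\le g$, we get
\[
T_{t/2}\lesssim\int_{B(y,t)}g(y,\cdot)Ww\,dm\lesssim a_t\,g(We^W_{y,t})(y)\le a_t\frac{g\1_{B(y,2t)}(y)}{\Psi(t)}\lesssim a_t.
\]
Thus $T_t\lesssim a_t\lesssim1$. Since $\theta\le1$,
\[
\sum_{t\ge\delta(y)}a_t^\theta Q_t\lesssim\sum_{t\ge\delta(y)}(T_t-T_{t/2})\,T_t^{\theta-1}\le\theta^{-1}\sup_tT_t^\theta\lesssim1.\qedhere
\]
\end{proof}

\begin{prop}\label{p:key}
There is $c=c(D,\phi,f)>0$ with the following property. For every solution $v$ and every $x_0\in D$ there is $\sigma\in\cM(v)$ with $E(\sigma)<\infty$ and $v_\sigma(x_0)\ge c\,v(x_0)$.
\end{prop}
\begin{proof}
We may assume $v(x_0)>0$.

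\emph{Step 1: truncation.} Let $v_n=v\wedge n$ and $W=q(\vt v_n)$. This potential is bounded and admissible. Lemma \ref{l:kato}, applied to $v-n$, shows that $\zeta_n=(\cL+W)v_n\ge0$. The function $v_n+g(Wv_n)$ is bounded, so by Lemma \ref{l:riesz} it equals $g\zeta_n$. Hence $v_n=g^W\zeta_n$. On a compact subset of $D$ and for large $n$, the measure $\zeta_n$ has density $\int j(\cdot,y)(v-v_n)\,dm$. This density tends to zero uniformly on that subset.

\emph{Step 2: the weighted source.} Cover $\{x\in\oD:\delta(x)\le\delta(x_0)/2\}$ by finitely many balls $B_i=B(z_i,r_i)$ centred in this set, with $r_i=|z_i-x_0|/100$. By the usual Whitney argument, the cover can be chosen to split into $N(d)$ families, in each of which the balls $B(z_i,4r_i)$ are disjoint.

Put $w_0=g^W(x_0,\cdot)$ and $A_i=Aw_0(z_i,r_i)$. For large $n$ we have $v(x_0)=\int w_0\,d\zeta_n$. By Step 1, the part of this integral outside $\bigcup B_i$ tends to zero. So, along a subsequence, one family $I$ carries a fixed proportion of $v(x_0)$. Let $\nu_i=c_0A_i^{-1}w_0\1_{B_i}\zeta_n$ be the measures from Lemma \ref{l:energy}, and put $\nu=\sum_{i\in I}\nu_i$. Then
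\begin{equation}\label{mass}
\nu\le\zeta_n,\qquad v(x_0)\lesssim\sum_{i\in I}A_i|\nu_i|.
\end{equation}

Let $b$ solve \eqref{trunc} with $k\ge\sup W$. Lemma \ref{l:mp} gives $0\le b\le v_n$. Therefore $b+gF(b)=g\nu$, that is, $b=g^{W'}\nu$ with $W'=q(\vt b)\le W$.

\emph{Step 3: the lower bound at $x_0$.} Fix $i\in I$ and write $z=z_i$, $r=r_i$. In $B(z,4r)\cap D$ we have $\cL(b-g\nu_i)\le0$. Lemmas \ref{l:kato} and \ref{l:up}(1) give $b\le g\nu_i+CAv(z,r)$ in $B(z,2r)$. In this ball, Lemma \ref{l:low} and Theorem \ref{t:KO} give $\vt Av(z,r)\lesssim u(z_r)\lesssim\psi(r)$. Hence $W'\lesssim q(\vt g\nu_i)+1/\Psi(r)$ there. By Lemma \ref{l:energy} and \eqref{sums},
\[
\int_{B(z,2r)}W'g\nu_i\,dm\lesssim|\nu_i|.
\]
Lemma \ref{l:jensen} now gives $\int e^{W'}_{z,r}\,d\nu_i\gtrsim|\nu_i|$.

Since $g^{W'}(x_0,\cdot)\ge w_0$, the lower bound in Theorem \ref{t:bhp} gives $g^{W'}(x_0,\cdot)\gtrsim A_ie^{W'}_{z,r}$. Summing over $i$ and using \eqref{mass}, we obtain
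\[
b(x_0)=\sum_{i\in I}\int g^{W'}(x_0,\cdot)\,d\nu_i\gtrsim v(x_0).
\]
Moreover, $\nu$ vanishes on $B(x_0,\delta(x_0)/4)$. So Lemma \ref{l:up}(1) gives $Ab(x_0,\delta(x_0))\gtrsim v(x_0)$.

\emph{Step 4: the limit $n\to\infty$.} By Lemma \ref{l:energy}, the masses $|\nu_i|$ are bounded in $n$. So are the integrals $\int F(g\nu_i)\,dm$, because $g\nu_i\lesssim|\nu_i|g_{r_i}(z_i)$ outside $B(z_i,2r_i)$. The balls do not depend on $n$. Hence $|\nu|$, $\int F(g\nu)\,dm$ and $\int F(b)\,dm$ are bounded in $n$.

Along a subsequence, $\nu$ converges weakly to a measure $\nu_\infty$, which lives on $\partial D$ by Step 1. Along a further subsequence, $g\nu$ and $b=g\nu-gF(b)$ converge in $L^1(m)$ and almost everywhere. By Fatou's lemma, $E(\nu_\infty)<\infty$. The limit of $b$ is a solution below $\min\{v,g\nu_\infty\}$. It is therefore $v_\sigma$ for some $\sigma\le\nu_\infty$. Finally, Lemma \ref{l:low} gives $v_\sigma(x_0)\gtrsim Av_\sigma(x_0,\delta(x_0))\gtrsim v(x_0)$.
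\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sigma}]
We may assume $v\not\equiv0$. Then $v>0$ by Lemma \ref{l:low}. Let $w=\sup\{v_\sigma:\sigma\in\cM(v)\}$. This is a $\sigma$-moderate solution with $\cM(w)=\cM(v)$, and $cv\le w\le v$ by Proposition \ref{p:key}. To prove $w=v$, we adapt a device of Marcus and V\'eron \cite{MV} to non-convex $f$. Put
\[
\rho=\frac{v-w}w\le\frac1c,\qquad k=\max\{2,\gamma_2/\gamma_1\},\qquad\widetilde w=(1-\eps\rho^k)w.
\]
Choose $\eps>0$ so small that $\widetilde w\ge w/2$ and $w-\widetilde w\le v-w$.

By \eqref{scal}, $\cL(v-w)=F(w)-F(v)\le-(1+\gamma_1)\rho F(w)$. Lemma \ref{l:kato}(2) then gives $\cL(\rho^kw)\le-(1+k\gamma_1)\rho^kF(w)$. Also $F(\widetilde w)\ge(1-(1+\gamma_2)\eps\rho^k)F(w)$. Therefore
\[
\cL\widetilde w+F(\widetilde w)\ge\eps(k\gamma_1-\gamma_2)\rho^kF(w)\ge0.
\]

Let $\sigma\in\cM(v)$ and $b=(v_\sigma-\widetilde w)_+$. By Lemmas \ref{l:kato} and \ref{l:riesz}, $b=g\tau-P$ with $0\le\tau\le\sigma$ and a potential $P$. Since $b\le w-\widetilde w\le v-w$, we have $v\ge v_{\sigma'}+b$ for every $\sigma'\in\cM(v)$. By Lemma \ref{l:good}, $\sigma'+\tau\in\cM(v)$. Hence $n\tau\in\cM(v)$ for all $n$.

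It follows that $\widetilde w\ge w/2\ge v_{2n\tau}/2$, and Lemma \ref{l:good}(1) gives $\widetilde w\ge v_{n\tau}$. Thus $b\le(v_\sigma-v_{n\tau})_+$. Comparing traces, $\tau\le(\sigma-n\tau)_+$ for all $n$. This forces $\tau=0$, so $v_\sigma\le\widetilde w$. Taking the supremum over $\sigma$ gives $w\le\widetilde w$, that is, $\rho=0$.
\end{proof}

\subsection{Good measures and removable sets}
A Borel set $Z\subset\partial D$ is \emph{polar} if it is null for every measure of finite energy. The energy has an explicit form:
\begin{equation}\label{energy}
E(\nu)\asymp\int_{\partial D}\int_0^R\Psi(t)\,q\Big(\frac{\Psi(t)\,\nu(B(y,t))}{t^d\,\vt(y_t)}\Big)\frac{dt}t\,\nu(dy).
\end{equation}
The upper bound is Lemma \ref{l:wolff}. For the lower bound, write $E(\nu)=\iint g(x,y)q(K\nu(x))\,m(dx)\,\nu(dy)$ and use $K\nu\gtrsim\beta(y,t)$ on $U(y,t)$.

A compact set $Z\subset\partial D$ is \emph{removable} if zero is the only solution for which $u/\vt$ is bounded near each point of $\partial D\setminus Z$.

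\begin{thm}\label{t:polar}
\begin{enumerate}
\item A measure on $\partial D$ is good if and only if it vanishes on polar sets.
\item A compact set is removable if and only if it is polar.
\item Let $D$ be $C^{1,1}$, $\phi(t)=t^s$, $f(t)=t^p$ and $1+s<p<1/(1-s)$. Then the polar sets are the null sets of the Bessel capacity $C_{a,p'}$ on the $(d-1)$-dimensional manifold $\partial D$, where $a=2/p-2(1-s)$ and $p'=p/(p-1)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $\sigma$ be good and $\sigma(Z)>0$. Proposition \ref{p:key}, applied to the solution with trace $\sigma\vert_Z$, gives a nonzero measure of finite energy below $\sigma\vert_Z$. So $Z$ is not polar.

Conversely, let $\sigma$ vanish on polar sets. Let $\sigma_0$ be the least upper bound of the finite-energy measures below $\sigma$. It is an increasing limit of such measures, hence good. Sums of finite-energy measures have finite energy, so $\sigma-\sigma_0$ is singular to all of them.

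The convex function $\hat f(t)=\int_0^tq$ is comparable to $f$. For each $N$, the probability measures on $\partial D$ with $\int\hat f(K\nu)\vt\,dx\le N$ form a weakly compact convex set. Rainwater's lemma \cite[Lemma 9.4.3]{Ru} states that a measure singular to each member of such a set is concentrated on a Borel set which is null for all members. Intersecting over $N$, we see that $\sigma-\sigma_0$ is concentrated on a polar set. Hence $\sigma=\sigma_0$.

(2) If $Z$ is not polar, it carries a good measure $\sigma\ne0$, and $v_\sigma\le g\sigma$ is bounded away from $Z$.

Now let $Z$ be polar, let $v$ be bounded near each point of $\partial D\setminus Z$, and let $\sigma\in\cM(v)$. Let $B$ be a small ball centred in $\partial D\setminus Z$. Then $g(\sigma\vert_B)\le C+gF(v_\sigma)$ in $D$, so $\sigma\vert_B=0$ by Lemma \ref{l:riesz}. Thus $\sigma$ lives on $Z$, and $\sigma=0$ by (1). Theorem \ref{t:sigma} gives $v=0$.

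(3) Here $\vt(y_t)\asymp t$, and \eqref{energy} becomes
\[
E(\nu)\asymp\iint_0^R\Big(\frac{\nu(B(y,t))}{t^{d-1-ap'}}\Big)^{p-1}\frac{dt}t\,\nu(dy).
\]
By the Hedberg--Wolff theorem \cite[Section 4.5]{AH}, applied in local charts, a Borel set has positive capacity $C_{a,p'}$ exactly when it carries a nonzero measure for which this integral is finite.
\end{proof}

\subsection{The fine trace}
We adapt the definitions of Dynkin and Kuznetsov \cite{DK}. The \emph{singular set} of a solution $u$ is $\Gamma_u=\{I_u=\infty\}$, where
\[
I_u(z)=\int_DK(x,z)\,q(u(x))\,\vt(x)\,dx,\qquad z\in\partial D.
\]
Let $\nu_u$ be the least upper bound of the good measures $\sigma$ with $\sigma(\Gamma_u)=0$ that satisfy \eqref{bc} for $w=v$. This measure may be infinite. The pair $(\Gamma_u,\nu_u)$ is the \emph{fine trace} of $u$. It depends only on the values of $u$ near $\partial D$.

A \emph{boundary datum} is a pair $(\Gamma,\nu)$, where $\Gamma\subset\partial D$ is a Borel set and $\nu$ is a $\sigma$-finite measure on $\partial D\setminus\Gamma$ that vanishes on polar sets. Two data are identified if their measures agree and their sets differ by a polar set. Each datum defines a solution
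\[
u_{\Gamma,\nu}=\sup\{u_\sigma:\sigma\text{ is good and }\sigma\le\nu\text{ on }\partial D\setminus\Gamma\}.
\]
We call the datum \emph{closed} if the singular sets of $u_{\Gamma,0}$ and $u_{\emptyset,\nu}$ are contained in $\Gamma$ up to a polar set.

\begin{thm}\label{t:trace}
The map $u\mapsto(\Gamma_u,\nu_u)$ is a bijection from the set of all solutions onto the set of closed boundary data. Its inverse is $(\Gamma,\nu)\mapsto u_{\Gamma,\nu}$. Moreover, $u\le u'$ if and only if $\Gamma_u\subset\Gamma_{u'}$ and $\nu_u\le\nu_{u'}$ on $\partial D\setminus\Gamma_{u'}$.
\end{thm}
\begin{proof}
Let $u$ be a solution and $W=q(u)$, so that $I_u=gW$. We first prove
\begin{equation}\label{M}
\cM(v)=\{\sigma\text{ good}:\sigma\le\nu_u\text{ on }\partial D\setminus\Gamma_u\}.
\end{equation}

Let $\sigma$ be good and concentrated on $\Gamma_u$, and put $b=(v_\sigma-v)_+$. Since $q$ is increasing, Lemma \ref{l:kato} gives $\cL b\le-Wb$. The trace of $b$ is at most $\sigma$. So Lemma \ref{l:surv} gives $b=0$, and $\sigma\in\cM(v)$.

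Next, let $\sigma'\le\sigma''$ belong to $\cM(v)$. The difference $b=v_{\sigma''}-v_{\sigma'}$ solves $b+g(W'b)=g(\sigma''-\sigma')$ with $0\le W'\le(1+\gamma_2)W$. By Lemma \ref{l:surv},
\begin{equation}\label{stab}
\int e^{-(1+\gamma_2)I_u}\,d(\sigma''-\sigma')\le\lambda\int(v_{\sigma''}-v_{\sigma'})\,dm.
\end{equation}
Let $\sigma_n$ be any increasing sequence with $v_{\sigma_n}\uparrow v$. One exists by Theorem \ref{t:sigma}. For $\sigma\in\cM(v)$, apply \eqref{stab} to $\sigma_n\le\sigma_n\vee\sigma$ and let $n\to\infty$. This shows that $\sigma\le\sup_n\sigma_n$ off $\Gamma_u$. Therefore
\begin{equation}\label{nu}
\nu_u=\sup_n\sigma_n\quad\text{on }\partial D\setminus\Gamma_u.
\end{equation}
In particular, $\nu_u$ vanishes on polar sets. It is $\sigma$-finite by \eqref{stab} with $\sigma'=0$.

The inclusion ``$\subset$'' in \eqref{M} is now clear. Conversely, let $\sigma$ be good with $\sigma\le\nu_u$ off $\Gamma_u$. Its restriction to $\partial D\setminus\Gamma_u$ is an increasing limit of measures below the $\sigma_n$, so it belongs to $\cM(v)$. Its restriction to $\Gamma_u$ belongs to $\cM(v)$ too. Lemma \ref{l:good}(3) completes the proof of \eqref{M}.

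By \eqref{M} and Theorem \ref{t:sigma}, $u=u_{\Gamma_u,\nu_u}$. Good measures do not charge polar sets, so the map is injective. The order statement follows from \eqref{M}, \eqref{nu} and the monotonicity of $I_u$ in $u$. The trace of $u$ is closed, because $u_{\Gamma_u,0}$ and $u_{\emptyset,\nu_u}$ are below $u$.

Finally, let $(\Gamma,\nu)$ be closed and $u=u_{\Gamma,\nu}$. A sum of solutions is a supersolution, so Lemma \ref{l:good}(1) gives $u\le u_{\Gamma,0}+u_{\emptyset,\nu}$. As $q(t+t')\lesssim q(t)+q(t')$, the set $\Gamma_u\setminus\Gamma$ is polar. If a good measure $\sigma$ lives on $\Gamma\setminus\Gamma_u$, then $n\sigma\le\nu_u$ for all $n$. So $\sigma=0$ by $\sigma$-finiteness, and $\Gamma\setminus\Gamma_u$ is polar too.

Applying \eqref{nu} to a sequence from the family that defines $u$, we get $\nu_u\le\nu$. By Theorem \ref{t:polar}(1), $\nu$ is an increasing limit of good measures. These belong to $\cM(v)$, so $\nu\le\nu_u$.
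\end{proof}

\section{Large solutions}\label{s:large}

Put $h(t)=\Psi(t)/t^2$. By \eqref{JK} and \eqref{kern}, $g_t(z)\,\omega(B(z,t))\asymp h(t)/\vt(z_t)$ for $z\in\partial D$. Summing over $t$ gives $K\omega\asymp h(\delta)$. In $C^{1,1}$ domains this is the size of the reference function of \cite{BW}. Accordingly, a solution is \emph{large} if $u/h(\delta)\to\infty$ as $\delta\to0$. By \eqref{shell}, the measure $\omega$ has finite energy if
\begin{equation}\label{int}
\int_0^1f(h(t))\,t\,dt<\infty.
\end{equation}
In that case put
\[
\Phi(r,\ell)=\int_0^r\Psi(t)\,q(\ell h(t))\,\frac{dt}t,
\]
and define $\ell(r)$ by $\Phi(r,\ell(r))=1$. Then $\ell(r)$ increases to infinity as $r\downarrow0$. By \eqref{bc}, a large solution dominates $u_{\ell\omega}$ for every $\ell>0$.

\begin{thm}\label{t:large}
Assume \eqref{KO}. If \eqref{int} fails, then zero is the only solution of \eqref{eq}. If \eqref{int} holds, then there is exactly one large solution $u$. It dominates every solution, and
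\[
\ell(\delta)h(\delta)\lesssim u\lesssim\psi(\delta)\quad\text{in }D.
\]
\end{thm}
\begin{proof}
Suppose there is a nonzero solution. By Proposition \ref{p:key}, there is a measure $\nu$ of finite energy, and we may normalize it so that $|\nu|=1$. Let $\Sigma_t=D_t\setminus D_{c_*t/4}$. By \eqref{layer} and \eqref{shell},
\[
\int_{\Sigma_t}K\nu\,\vt\,dx\gtrsim\Psi(t),\qquad\int_{\Sigma_t}\vt\,dx\lesssim t^2.
\]
So, for small $c$, at least half of the first integral comes from the set $\{K\nu\ge ch(t)\}$. Hence $\int_{\Sigma_t}f(K\nu)\vt\,dx\gtrsim q(h(t))\Psi(t)=t^2f(h(t))$. Summing over $t$ gives \eqref{int}.

Now assume \eqref{int}. Fix $x\in D$, and let $z$ be a nearest boundary point. Put $r=\delta(x)$, $\ell=\ell(r)$, $v=v_{\ell\omega}$ and $W=q(\vt v)$. Then $W$ is admissible and $W\lesssim q(\ell h(\delta))$. By \eqref{sums},
\[
g(W\1_{D_{2r}})\lesssim\sum_{t\le2r}\Psi(t)\,q(\ell h(t))\lesssim\Phi(r,\ell)=1.
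\]
The resolvent identity shows that $g^{W\wedge k}(\ell\omega)\to v$ in $L^1(m)$. Lemma \ref{l:jensen}, with $\nu=\omega\vert_{B(z,r)}$ and the potentials $W\wedge k$, therefore gives
\[
\int_{B(z,2r)}v\,dm\gtrsim\ell\,\Psi(r)\,\omega(B(z,r)).
\]
By Lemma \ref{l:low} and \eqref{JK}, we conclude that $u_{\ell\omega}(x)\gtrsim\ell(r)h(r)$. Hence the solution $\lim_{\ell\to\infty}u_{\ell\omega}$ is large.

Let $u$ be any large solution. It dominates all $u_{\ell\omega}$, so $u\gtrsim\ell(\delta)h(\delta)$. In particular, $u\gtrsim\ell(r)h(\delta)$ in $D_r$. Integrating over the balls $U(z,t)$, $t\le r/2$, we get for all $z\in\partial D$ and all small $r$
\[
\int_{B(z,r)}g(z,\cdot)\,q(u)\,dm\gtrsim\Phi(r,\ell(r))=1.
\]
Since $r$ is arbitrary, $I_u(z)=\infty$. Thus $\Gamma_u=\partial D$, and $u$ dominates every solution by Theorem \ref{t:trace}. This also proves uniqueness. The upper bound is Theorem \ref{t:KO}.
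\end{proof}

For powers we can also show that \eqref{KO} is necessary.

\begin{cor}
Let $\phi(t)=t^s$ and $f(t)=t^p$ with $p>1$. In every bounded NTA domain the following holds.
\begin{enumerate}
\item If $p\le1+s$, there is neither a large solution nor a largest solution.
\item If $1+s<p<1/(1-s)$, there is a unique large solution. It is the largest solution, and it is comparable to $\delta^{-2s/(p-1)}$.
\item If $p\ge1/(1-s)$, zero is the only solution.
\end{enumerate}
\end{cor}
\begin{proof}
Condition \eqref{int} means $p<1/(1-s)$, and under it $\ell(r)h(r)\asymp r^{-2s/(p-1)}$. So (2) and (3) follow from Theorem \ref{t:large}.

Let $p\le1+s$. We have $\cL(1/\vt)=\kappa/\vt\ge0$, and $K\omega\le Ch(r)$ outside $D_r$. So Lemma \ref{l:mp} gives
\[
v_{\ell\omega}\ge\ell g\omega-g\big(F(\ell g\omega)\1_{D_r}\big)-C\ell h(r)/\vt.
\]
Fix a small $\theta$, choose $\ell$ with $\Phi(r,\ell)=\theta$, and put $t=\theta r$. Integrate with respect to $m$ over $\Sigma_t=D_t\setminus D_{c_*t/4}$. By \eqref{layer}, \eqref{sums} and \eqref{shell}, the first term is $\gtrsim\ell\Psi(t)$. The other two are $\lesssim\theta\ell\Psi(t)$ and $\lesssim\theta^{2-2s}\ell\Psi(t)$. Hence
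\[
\int_{\Sigma_t}v_{\ell\omega}\,dm\gtrsim\ell\Psi(t)\asymp t^{2-2s/(p-1)}\ge1
\]
for all small $t$. There are infinitely many disjoint layers $\Sigma_t$, and $v_{\ell\omega}$ increases with $\ell$. So $\int v_{\ell\omega}\,dm\to\infty$, and no solution dominates all $u_{\ell\omega}$.
\end{proof}

\begin{rem}
Condition \eqref{KO} enters the classification only through Theorem \ref{t:KO}, which makes the potential $q(u)$ admissible. We make no claim about the classification when \eqref{KO} fails, in particular for $p\le1+s$.
\end{rem}

\end{document}
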